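# A short proof of the front asymptotics and two-front entire solutions for a periodic bistable competition system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Du, Li and Wang found the exact tails of the travelling fronts of the time-periodic bistable Lotka–Volterra competition system. They used them to construct entire solutions in which two fronts collide and annihilate. We reprove all four of their main theorems using only textbook parabolic theory. The tails follow from one scalar lemma. The entire solutions follow from one supersolution: the front itself, evaluated at a smoothed maximum of the two phases. The reaction terms cancel identically, so the earlier hypotheses on the ratio of the two components of the front are no longer needed.

## 1. Introduction

### 1.1 Setting

"Periodic" means $T$-periodic in $t$, and a bar over a periodic function denotes its mean. Vector inequalities, including strict ones, hold in each component. Consider

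$$U_t=d_1U_{xx}+U(r_1-a_1U-b_1V),\qquad V_t=d_2V_{xx}+V(r_2-a_2U-b_2V),$$

where $d_i>0$, the functions $r_i,a_i,b_i$ of $t$ are periodic and Hölder continuous, $a_i,b_i>0$, and $\overline{r_i}>0$. Let $(p(t),0)$ and $(0,q(t))$ be the semitrivial periodic states. The substitution $u=U/p$, $v=1-V/q$ gives

$$
\begin{aligned}
u_t&=d_1u_{xx}+F_1(t,u,v), & F_1&=u\,[\alpha(1-u)-\beta(1-v)],\\
v_t&=d_2v_{xx}+F_2(t,u,v), & F_2&=(1-v)(\gamma u-\delta v),
\end{aligned}\tag{1}
$$

with $(\alpha,\beta,\gamma,\delta)=(a_1p,b_1q,a_2p,b_2q)$. This system is cooperative on $[0,1]^2$, that is, $\partial_vF_1\ge0$ and $\partial_uF_2\ge0$.

We assume only that $\alpha,\beta,\gamma,\delta$ are positive, periodic and Hölder continuous, and that $\mathbf 0=(0,0)$ and $\mathbf 1=(1,1)$ are linearly stable:

$$\overline{\beta-\alpha}>0,\qquad \overline{\gamma-\delta}>0.\tag{2}$$

Solutions of (1) are classical and take values in $[0,1]^2$. A solution is *entire* if it is defined on $\mathbb R^2$. A *front* of speed $c$ is a solution $\Phi(t,x-ct)$ whose profile $\Phi=(\Phi_1,\Phi_2)=(P,Q)$ is periodic and satisfies $\Phi(t,-\infty)=\mathbf 0$ and $\Phi(t,+\infty)=\mathbf 1$ uniformly in $t$. Writing $'=\partial_z$, we have

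$$\partial_t\Phi_i=d_i\Phi_i''+c\,\Phi_i'+F_i(t,\Phi).\tag{3}$$

### 1.2 Results

Let $\nu_1,\nu_2<0<\nu_3,\nu_4$ be determined by

$$
\begin{aligned}
d_1\nu_1^2+c\nu_1&=\overline\alpha, & d_2\nu_2^2+c\nu_2&=\overline{\gamma-\delta},\\
d_1\nu_3^2+c\nu_3&=\overline{\beta-\alpha}, & d_2\nu_4^2+c\nu_4&=\overline\delta .
\end{aligned}
$$

For periodic $m$, put $\phi_m(t)=\exp\int_0^t(\overline m-m)$, which is positive and periodic. We write $f\sim g$ if $f/g\to1$ uniformly in $t$. We write $w\simeq h(t)|z|^je^{\lambda z}$ if

$$\partial_z^\ell w\sim\lambda^\ell h(t)|z|^je^{\lambda z}\qquad\text{for }\ell=0,1,2.$$

**Theorem A.** *Let $(P,Q)$ be a front of any speed $c$. There are positive constants $k_i,\vartheta_i$ and positive periodic functions $\chi_\pm$ such that, as $z\to-\infty$,*

$$
P\simeq k_3\phi_{\beta-\alpha}e^{\nu_3z},\qquad
Q\simeq\begin{cases}
\chi_-\,e^{\nu_3z},&\nu_3<\nu_4,\\
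\vartheta_2\phi_\delta\,|z|e^{\nu_4z},&\nu_3=\nu_4,\\
k_4\phi_\delta\, e^{\nu_4z},&\nu_3>\nu_4,
\end{cases}
$$

*and, as $z\to+\infty$,*

$$
1-Q\simeq k_1\phi_{\gamma-\delta}e^{\nu_2z},\qquad
1-P\simeq\begin{cases}
\chi_+\,e^{\nu_2z},&\nu_1<\nu_2,\\
\vartheta_1\phi_\alpha\,|z|e^{\nu_1z},&\nu_1=\nu_2,\\
k_2\phi_\alpha\, e^{\nu_1z},&\nu_1>\nu_2.
\end{cases}
$$

**Theorem B.** *Let $\Phi$ be a front with $c<0$, and fix $0<\mu<\min(\nu_3,\nu_4)$. For $\theta=(\theta_1,\theta_2)\in\mathbb R^2$ put*

$$z_1=x-ct+\theta_1,\qquad z_2=-x-ct+\theta_2 .$$

*There is a smallest entire solution $W_\theta$ lying above both $\Phi(t,z_1)$ and $\Phi(t,z_2)$. For some $K>0$ independent of $\theta$, it satisfies on all of $\mathbb R^2$*

$$
\Phi\big(t,\max(z_1,z_2)\big)\le W_\theta(t,x)\le
\Phi\Big(t,\ \tfrac1\mu\log\big(e^{\mu z_1}+e^{\mu z_2}\big)+Ke^{\mu(z_1+z_2)}\Big).\tag{4}
$$

*Moreover $\mathbf 0<W_\theta<\mathbf 1$, and the following hold.*

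- **(i)** $W_\theta(t+T,x)>W_\theta(t,x)$.
- **(ii)** *As $t\to-\infty$,*
$$\sup_{x\ge0}|W_\theta-\Phi(t,z_1)|+\sup_{x\le0}|W_\theta-\Phi(t,z_2)|=O(e^{\mu|c|t}).$$
- **(iii)** *$W_\theta\to\mathbf 1$ as $t\to+\infty$, uniformly in $x$.*
- **(iv)** *$W_\theta\to\mathbf 0$ as $t\to-\infty$, locally uniformly in $x$.*
- **(v)** *$W_\theta\to\mathbf 1$ as $|x|\to\infty$, uniformly in $t\ge t_0$, for every $t_0$.*
- **(vi)** *Locally uniformly in $(t,x)$, $W_\theta$ tends to $\Phi(t,z_1)$ as $\theta_2\to-\infty$, and to $\Phi(t,z_2)$ as $\theta_1\to-\infty$. It tends to $\mathbf 0$ as both $\theta_i\to-\infty$, and to $\mathbf 1$ as either $\theta_i\to+\infty$.*
- **(vii)** *$W_\theta$ is strictly increasing in $\theta_1$ and in $\theta_2$.*
- **(viii)** *If $\theta_1=\theta_2$, then $W_\theta$ is even in $x$.*
- **(ix)** *If $\theta_1^*+\theta_2^*-\theta_1-\theta_2\in2cT\mathbb Z$, then $W_{\theta^*}$ is a translate of $W_\theta$ in $(t,x)$.*

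**Theorem C.** *Let $\Phi$ be a front with $c>0$, and fix $0<\mu<\min(|\nu_1|,|\nu_2|)$. Now put $z_1=-x-ct+\theta_1$ and $z_2=x-ct+\theta_2$. There are entire solutions $\mathbf 0<W_\theta<\mathbf 1$, $\theta\in\mathbb R^2$, satisfying (i)–(ix) with these changes: the inequality in (i) is reversed, $\mathbf 0$ and $\mathbf 1$ are exchanged in (iii)–(vi), and $+\infty$ and $-\infty$ are exchanged in (vi).*

### 1.3 Previous work and what is new

Entire solutions built from two fronts go back to Hamel and Nadirashvili [7] for the KPP equation and to Yagisita [12] for the scalar bistable equation. Morita and Tachibana [9] constructed them for the autonomous competition system, under a condition on the ratio of the front's components.

For the periodic system with $d_1=1$, Bao and Wang [1] proved that an increasing front exists if

$$\overline{r_1}<\overline{r_2}\min\tfrac{b_1}{b_2},\qquad \overline{r_2}<\overline{r_1}\min\tfrac{a_2}{a_1},\tag{A2}$$

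$$\overline{r_1}+\overline{r_2}>\max\Big\{\overline{r_1}\max\tfrac{a_2}{a_1},\ \overline{r_2}\max\tfrac{b_1}{b_2}\Big\}.\tag{A3}$$

Since $\overline\alpha=\overline{r_1}$ and $\overline\delta=\overline{r_2}$, condition (A2) implies (2).

Assuming (A2), (A3) and $c\ne0$, Du, Li and Wang proved Theorem A with $\ell=0,1$ [3, Theorems 1.3 and 1.4]. They also obtained entire solutions with properties (i)–(ix) [3, Theorems 1.5 and 1.6], under the further hypothesis

$$\text{(C1)}\ \ \inf_{t\in\mathbb R,\,z\le0}\frac PQ>0\ \text{ if }c<0,\qquad
\text{(C2)}\ \ \inf_{t\in\mathbb R,\,z\ge0}\frac{1-Q}{1-P}>0\ \text{ if }c>0 .$$

Their (i) leaves open that $W_\theta$ is periodic, and their (ii) is stated without a rate.

Their proof of the tails builds on [2, 14]. It uses a Harnack inequality for systems, the two-sided Laplace transform, resolvent estimates and a contour shift. Their supersolution has the form $\Phi^{(1)}+\Phi^{(2)}-\Phi^{(1)}\Phi^{(2)}$, with two shifted fronts. It is checked by estimating each reaction term in four regions. Property (vi) uses a second supersolution, of Fife–McLeod type [4], taken from [1].

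I know of no other proof of these theorems. Related later work treats different entire solutions, in $\mathbb R^N$ [11] and, for autonomous systems, around an obstacle [13].

The main contribution here is a simpler proof.

- One scalar barrier lemma gives every case of Theorem A, with no transform or spectral theory.
- The supersolution in (4) is checked by a single identity containing no reaction term. Properties (ii)–(vi) are then read off from (4).

The theorems are also stronger. They do not need (A3), (C1) or (C2). Theorem A allows $c=0$, the inequality in (i) is always strict, and the bounds (4) hold for all time. As in [3], the front is given.

Dropping (C1) covers new cases. Take $d_1=1$, $d_2=4$, $r_1=a_1=6$, $b_1=a_2=8$ and $r_2=b_2=3$. Then (A2) and (A3) hold. Substitution in (3) shows that $Q=(1+e^{-z})^{-1}$, $P=Q^2$ is a front with $c=-1$, and it violates (C1). Exact fronts of this type are due to Rodrigo and Mimura [10].

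Some ingredients have precedents. Rescaled translates and comparison were used for monostable tails by Hamel [6]. Composing a front with the logarithm of a sum of exponentials appears in Zlatoš's subsolutions for KPP equations [15]. Exponentially small phase corrections are standard in this subject [3, 9].

### 1.4 Tools and a symmetry

We use only the following standard facts; see for example [5, 8].

- **Comparison.** The Cauchy problem for (1) with uniformly continuous data in $[0,1]^2$ has a unique global solution. Sub- and supersolutions with values in $[0,1]^2$ that are initially ordered stay ordered.
- **Strong maximum principle.** If $y\ge0$ satisfies $y_t-dy_{xx}-cy_x\ge-Cy$ on $\mathbb R^2$ and $y(t_0,x_0)=0$, then $y=0$ for $t\le t_0$. By cooperativity, this applies to each component of the difference of two ordered entire solutions. In particular $\mathbf 0<\Phi<\mathbf 1$.
- **Interior Hölder and Schauder estimates** for linear parabolic equations. In particular $\Phi$ is uniformly Hölder continuous on $\mathbb R^2$.
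- **Liouville's theorem.** A bounded solution of the heat equation on $\mathbb R\times\mathbb R$ is constant.

The order-reversing involution $J(u,v)=(1-v,1-u)$ transforms (1) into the *dual system*. This is (1) with $(d_1,d_2,\alpha,\beta,\gamma,\delta)$ replaced by $(d_2,d_1,\delta,\gamma,\beta,\alpha)$, so it also satisfies (2). If $\Phi$ is a front of speed $c$, then

$$\widehat\Phi(t,z)=J\Phi(t,-z)\tag{5}$$

is a front of the dual system, with speed $-c$ and exponents $\widehat\nu_3=-\nu_2$, $\widehat\nu_4=-\nu_1$.

## 2. The tails

In this section all functions are periodic in $t$, and all limits are taken as $z\to-\infty$, uniformly in $t$.

Let $d>0$ and $c\in\mathbb R$. Let $m(t)$ and $r(t,z)$ be continuous, with $\overline m>0$ and $r\to0$. Put

$$L_0=\partial_t-d\,\partial_z^2-c\,\partial_z+m(t),\qquad L=L_0+r,\qquad \Delta(\lambda)=\overline m-d\lambda^2-c\lambda .$$

Let $\nu$ be the positive root of $\Delta$. Then $\Delta>0$ on $[0,\nu)$, $\Delta<0$ on $(\nu,\infty)$, and $b:=2d\nu+c>0$. The functions $E_\lambda=\phi_m(t)e^{\lambda z}$ satisfy

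$$LE_\lambda=(\Delta(\lambda)+r)E_\lambda,\qquad L_0(yE_\nu)=(y_t-dy''-by')E_\nu.\tag{6}$$

For every sufficiently negative $z_0$ we have a maximum principle:

> **(MP)** If $y\to0$, $Ly\ge0$ for $z<z_0$, and $y\ge0$ on the line $z=z_0$, then $y\ge0$ for $z\le z_0$.

Indeed, otherwise $y/\phi_m$ attains a negative minimum at a point with $z<z_0$. At that point $Ly\le(\overline m+r)y<0$.

**Lemma 1.** *Let $w>0$ satisfy $w\to0$ and $Lw=g$, where $0\le g=O(e^{\lambda z})$ for some $\lambda>0$. Then $w=O(e^{\kappa z})$ for some $\kappa>0$.*

*Suppose also that $r=O(e^{\varepsilon_0z})$ for some $\varepsilon_0>0$. Then the following hold, where $h$ denotes a positive continuous periodic function.*

- **(a)** *If $\lambda<\nu$ and $g\sim h(t)e^{\lambda z}$, then $w\sim\chi(t)e^{\lambda z}$, where*
$$\chi(t)=\phi_m(t)\int_0^\infty e^{-\Delta(\lambda)\tau}\,(h/\phi_m)(t-\tau)\,d\tau .$$
- **(b)** *If $\lambda=\nu$ and $g\sim h(t)e^{\lambda z}$, then $w\sim\vartheta|z|E_\nu$, where $\vartheta=b^{-1}\,\overline{h/\phi_m}$.*
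- **(c)** *If $\lambda>\nu$, in particular if $g=0$, then $w\sim kE_\nu$ for some $k>0$.*

*Proof.* Take $0<\kappa<\min(\lambda,\nu)$. By (6), $LE_\kappa\ge g$ near $-\infty$. So (MP) gives $w\le CE_\kappa$ there for some large $C$. This is the first claim.

Now fix $0<\varepsilon<\varepsilon_0$, with $\varepsilon<\lambda-\nu$ in case (c), and set $E^\pm=E_\nu\mp E_{\nu+\varepsilon}$. By (6),

$$E^\pm\sim E_\nu,\qquad LE^\pm\sim\pm|\Delta(\nu+\varepsilon)|\,E_{\nu+\varepsilon}.\tag{7}$$

We work on a half-line where (MP) applies, $E^\pm>0$, and $LE^-<0<LE^+$.

*Cases (a) and (b).* The equation $L_0\omega=he^{\lambda z}$ has the explicit periodic solution

$$\omega=\chi(t)e^{\lambda z}\ \text{ in case (a)},\qquad
\omega=\Big(-\vartheta z+\int_0^t\big(h/\phi_m-b\vartheta\big)\Big)E_\nu\ \text{ in case (b)}.$$

Since $r\omega=o(e^{\lambda z})$, we have $L\omega\sim g$. Given $\eta\in(0,1)$, choose $z_0$ so that $(1-\eta)L\omega\le g\le(1+\eta)L\omega$ for $z\le z_0$. Then choose $C>0$ so that

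$$(1-\eta)\omega-CE^+\le w\le(1+\eta)\omega+CE^+$$

on the line $z=z_0$. By (MP), these inequalities hold for all $z\le z_0$. In both cases $E^+=o(\omega)$. Since $\eta$ is arbitrary, $w\sim\omega$.

*Case (c).* By (7), $g=o(LE^+)$. So (MP) gives $C^{-1}E^-\le w\le CE^+$ near $-\infty$, for some large $C$. Thus $y=w/E_\nu$ stays between two positive constants there, and by (6),

$$y_t-dy''-by'=g/E_\nu-ry\to0 .$$

By interior estimates, there is a sequence $s_n\to-\infty$ such that $y(t,z+s_n)$ converges locally uniformly to a bounded positive solution $Y$ of $Y_t=dY''+bY'$ on $\mathbb R^2$. The function $Y(t,x-bt)$ solves the heat equation, so $Y$ is a constant $k>0$.

Hence, for $0<\eta<k$ and $n$ large,

$$(k-\eta)E^-\le w\le(k+\eta)E^+$$

on the line $z=s_n$. By (MP) and $0\le g=o(LE^+)$, this holds for all $z\le s_n$. So $w\sim kE_\nu$. ∎

**Proof of Theorem A.** By (5), it suffices to treat $z\to-\infty$. Write (3) as

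$$
\begin{aligned}
P_t-d_1P''-cP'+(\beta-\alpha+r_P)P&=0, & r_P&=\alpha P-\beta Q,\\
Q_t-d_2Q''-cQ'+(\delta+r_Q)Q&=\gamma P, & r_Q&=\gamma P-\delta Q .
\end{aligned}\tag{8}
$$

Apply the first claim of Lemma 1 to $P$ and then to $Q$. Both decay exponentially, and therefore so do $r_P$ and $r_Q$. Case (c) now gives $P\sim k_3\phi_{\beta-\alpha}e^{\nu_3z}$.

Next apply the lemma to $Q$, with $m=\delta$, $\nu=\nu_4$, $\lambda=\nu_3$ and $h=k_3\gamma\phi_{\beta-\alpha}$. Its three cases are the three cases of the theorem.

It remains to treat the derivatives. For $w=P$ or $Q$, we have shown that $w\sim H(t)N(z)$, with $N(z)=|z|^je^{\sigma z}$ for the appropriate $j$ and $\sigma$. Therefore

$$w(t,z+s)/N(s)\to H(t)e^{\sigma z}\quad\text{locally uniformly as }s\to-\infty.\tag{9}$$

The functions on the left solve translates of the linear equations (8), whose coefficients are uniformly bounded in a Hölder norm. For $w=P$ the right-hand side is zero, so Schauder estimates bound these functions locally in a parabolic $C^{2+\text{Hölder}}$ norm.

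For $w=Q$ the right-hand side is $\gamma P(t,z+s)/N(s)$. It is locally bounded in a Hölder norm, by the bound just obtained and because $e^{\nu_3s}=O(N(s))$. So Schauder estimates apply again.

By the Arzelà–Ascoli theorem, (9) holds with two $z$-derivatives. Evaluating at $z=0$ finishes the proof. ∎

## 3. The entire solutions

Fix $0<\mu<\min(\nu_3,\nu_4)$. The next lemma records all that we need from Theorem A. For the fronts of [1], the inequality $\Phi'>\mathbf 0$ is already known. We include the usual sliding argument so that the proof is self-contained.

**Lemma 2.** *There is $A>0$ such that, on $\mathbb R^2$ and for $i=1,2$,*

$$0<\Phi_i'\le A\min(1,e^{\mu z}),\qquad d_i(\Phi_i''-\mu\Phi_i')\ge-A\min(1,e^{2\mu z})\,\Phi_i'.\tag{10}$$

*Proof.* By Theorem A, there is $R$ such that $\Phi'>\mathbf 0$ for $|z|\ge R$. Let $I$ be the set of $s>0$ such that $\Phi(t,z+s)\ge\Phi(t,z)$ on $\mathbb R^2$. For any $s>0$, this inequality holds strictly outside the strip $-R-s\le z\le R$.

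All large $s$ belong to $I$. Indeed, in the strip $\Phi(t,z+s)$ is bounded away from $\mathbf 0$ and $\Phi(t,z)$ is bounded away from $\mathbf 1$, componentwise and uniformly in $s$. Also, either $z\le-s/2$ and $\Phi(t,z)$ is close to $\mathbf 0$, or $z+s\ge s/2$ and $\Phi(t,z+s)$ is close to $\mathbf 1$.

The set $I$ is closed in $(0,\infty)$. It is also open: for $s\in I$ the inequality is strict by the strong maximum principle, and the strip is compact modulo the period. So $I=(0,\infty)$ and $\Phi'\ge\mathbf 0$. Differentiating (3) in $z$ and using cooperativity and the strong maximum principle gives $\Phi'>\mathbf 0$.

The upper bound on $\Phi_i'$ follows from Theorem A. That theorem also shows that $\Phi_i''/\Phi_i'$ has finite limits as $z\to\pm\infty$, and that the limit at $-\infty$ exceeds $\mu$. So $\Phi_i''/\Phi_i'-\mu$ is bounded on $\mathbb R^2$ and positive for all sufficiently negative $z$. This gives the last inequality. ∎

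Now let $c<0$. With $z_1,z_2$ as in Theorem B, put

$$S=\tfrac1\mu\log\big(e^{\mu z_1}+e^{\mu z_2}\big),\qquad \rho=e^{\mu(z_1+z_2)}=e^{\mu(2|c|t+\theta_1+\theta_2)} .$$

**Lemma 3.** *Let $M=A/(2\mu|c|)$ and $K=4Me^{2\mu M}$. Then $W^+=\Phi(t,S+K\rho)$ is a supersolution of (1) on $\mathbb R^2$.*

*Proof.* We have $S_t=-c$ and $S_x=\tanh\frac{\mu(z_1-z_2)}2$. Hence

$$S_{xx}=\mu(1-S_x^2),\qquad 1-S_x^2=4\rho\,e^{-2\mu S}\le1 .$$

Evaluate $\Phi$ and its derivatives at $(t,S+K\rho)$. The chain rule and (3) give the identity

$$\partial_tW_i^+-d_i\partial_x^2W_i^+-F_i(t,W^+)
=2\mu|c|K\rho\,\Phi_i'+d_i(1-S_x^2)(\Phi_i''-\mu\Phi_i').$$

By (10), the right-hand side is at least

$$2\mu|c|\,\Phi_i'\,\Big[K\rho-M\min\big(1,\,4\rho\,e^{2\mu K\rho}\big)\Big].$$

If $K\rho\ge M$, the bracket is clearly nonnegative. If $K\rho<M$, then $4M\rho\,e^{2\mu K\rho}\le K\rho$ by the choice of $K$, so the bracket is again nonnegative. ∎

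**Proof of Theorem B.**

*Existence.* The function $W^-=\Phi(t,\max(z_1,z_2))$ is the maximum of the two solutions $\Phi(t,z_1)$ and $\Phi(t,z_2)$. Since $S\ge\max(z_1,z_2)$, we have $W^-\le W^+$.

Let $w^n$ solve (1) for $t>-n$ with $w^n(-n,\cdot)=W^-(-n,\cdot)$. Comparison with the two fronts and with $W^+$ gives $W^-\le w^n\le W^+$. In particular $w^{n+1}\ge w^n$ at time $-n$, and hence at all later times.

By interior estimates, $w^n$ increases to an entire solution $W_\theta$. It satisfies (4), so $\mathbf 0<W_\theta<\mathbf 1$. Any entire solution above $W^-$ lies above every $w^n$, so $W_\theta$ is the smallest one.

*Properties (ii)–(vi).* We have $\max(z_1,z_2)\ge|x|+|c|t+\min(\theta_1,\theta_2)$. The lower bound in (4) therefore gives (iii) and (v). It also gives the limit $\mathbf 1$ in (vi).

If $z_1,z_2\to-\infty$, then $S+K\rho\to-\infty$. The upper bound in (4) therefore gives (iv) and the limit $\mathbf 0$ in (vi).

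Next, (4) and (10) yield, in each component,

$$0\le W_\theta-\Phi(t,z_1)\le\int_{z_1}^{S}Ae^{\mu z}\,dz+AK\rho=\frac A\mu e^{\mu z_2}+AK\rho .$$

The same holds with $z_1$ and $z_2$ exchanged. These two estimates give the remaining limits in (vi). They also give (ii), because $z_2\le|c|t+\theta_2$ for $x\ge0$ and $z_1\le|c|t+\theta_1$ for $x\le0$.

*Property (vii).* Let $\theta^*\ge\theta$ and $\theta^*\ne\theta$. Minimality gives $W_{\theta^*}\ge W_\theta$. Suppose that $\theta_1^*>\theta_1$; the other case is symmetric. At the points $t=-nT$, $x=ct$, property (ii) gives

$$W_{\theta^*}-W_\theta\to\Phi(0,\theta_1^*)-\Phi(0,\theta_1)>\mathbf 0\qquad(n\to\infty).$$

So neither component of the difference vanishes on a half-plane $t\le t_0$. By the strong maximum principle, $W_{\theta^*}>W_\theta$ everywhere.

*Properties (i), (viii) and (ix).* System (1) is invariant under reflection and translation in $x$, and under translation in $t$ by $nT$ for $n\in\mathbb Z$. Minimality therefore gives

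$$W_{\theta_1,\theta_2}(t,-x)=W_{\theta_2,\theta_1}(t,x),$$

$$W_{\theta_1,\theta_2}(t+nT,x+x_0)=W_{\theta_1+x_0-cnT,\ \theta_2-x_0-cnT}(t,x).$$

The first identity gives (viii) and the second gives (ix). The second with $n=1$ and $x_0=0$, combined with (vii), gives (i). ∎

**Proof of Theorem C.** The dual front (5) has speed $-c<0$. Let $\widehat W_\theta$ be the entire solutions of the dual system given by Theorem B, and set $W_\theta=J\widehat W_{-\theta}$. This is an entire solution of (1). The two fronts associated with $\widehat W_{-\theta}$ are mapped to

$$J\widehat\Phi(t,x+ct-\theta_1)=\Phi(t,-x-ct+\theta_1),\qquad
J\widehat\Phi(t,-x+ct-\theta_2)=\Phi(t,x-ct+\theta_2).$$

The map $J$ preserves distances, reverses order, and exchanges $\mathbf 0$ and $\mathbf 1$. So (i)–(ix) for $\widehat W_{-\theta}$ become exactly the stated properties of $W_\theta$. ∎
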